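\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\intx}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Characterization of convex bodies tiled by affine copies of themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending results of Richter in the plane and of Voynov in three-space, we determine in every dimension the structure of a convex body that is tiled by affine copies of itself. The body is a warped product of an arbitrary convex body and a polytope, and the tiling is lifted from the polytope. This gives the correct form of a conjecture of Valette, whose original form is false. We also show that the polytope can have any prescribed face.
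\end{abstract}

Let $K$ be a convex body in $\R^d$, that is, a compact convex set with nonempty interior. A \emph{self-affine tiling} of $K$ is a list of $N\ge2$ invertible affine maps $f_1,\dots,f_N$ such that the bodies $f_i(K)$ have pairwise disjoint interiors and their union is $K$. If such a list exists, $K$ is \emph{self-affine}. For a word $w=i_1\dots i_n$ put $f_w=f_{i_1}\circ\dots\circ f_{i_n}$. The bodies $f_w(K)$ with $w$ of length $n$ tile $K$ again, and we call this the $n$-th \emph{iterate} of the tiling. The tiling is \emph{contracting} if its iterates contain tiles of arbitrarily small diameter.

Our problem is the following: which convex bodies are self-affine, and how can they be tiled?

For similar tiles, one is led to polytopes. Following Valette and Zamfirescu \cite{VZ}, Laczkovich \cite{L} proved that a planar convex body is a polygon if it can be cut into finitely many convex pieces, one of them a smaller similar copy of the body. Adiprasito \cite{A} found the sharp version in $\R^d$, where one needs $d-1$ similar tiles whose similarities have affinely independent fixed points.

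Affine tiles behave differently, since a cylinder over any convex body can be cut into two shorter cylinders. Valette conjectured in 1978 that products explain everything: every self-affine convex body should be affinely equivalent to the product of a self-affine polytope and a convex body of lower dimension, possibly a point (see \cite{CFG,V2}). Richter \cite{R} proved this in the plane. Voynov \cite{V1,V2,V3} disproved it for every $d\ge3$ and described the self-affine bodies in $\R^3$. In arbitrary dimension, Voynov and Protasov \cite{VP} showed that the maps $f_i$ have a common invariant affine subspace on which they generate a contracting semigroup. This controls one section of $K$. To our knowledge, no description of $K$ itself was known for $d\geq 4$.

We will give such a description, for the bodies and for their tilings. It uses the following data:
\begin{itemize}
\item a convex body $C$ in a real vector space $X$, where $X=\{0\}$ is allowed;
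\item a full-dimensional polytope $F=F_1\times\dots\times F_m$ in $Y=Y_1\oplus\dots\oplus Y_m$, where $m\ge1$ and all $Y_j\ne\{0\}$;
\item pairwise distinct affine functions $\ell_1,\dots,\ell_m$ on $X$ that are positive on the interior of $C$.
\end{itemize}
Let $\Lambda(x)$ be the linear map of $Y$ that multiplies $Y_j$ by $\ell_j(x)$. The \emph{warped product} with base $C$ and fibre $F$ is the convex body
$$W=\{(x,\Lambda(x)y):\ x\in C,\ y\in F\}\subset X\oplus Y.$$
An invertible affine map $\varphi(y)=By+t$ of $Y$ is \emph{admissible} if there are a permutation $\pi$ and an affine map $g$ of $X$ with
$$g(C)=C,\qquad BY_j=Y_{\pi(j)},\qquad \ell_{\pi(j)}\circ g=\ell_j\quad(j=1,\dots,m).$$
In this case $B\Lambda(x)=\Lambda(gx)B$, so the affine map $f(x,z)=(gx,\,Bz+\Lambda(gx)t)$ satisfies
\begin{equation}\label{lift}
f(x,\Lambda(x)y)=(gx,\,\Lambda(gx)\varphi(y)).
\end{equation}
We call $f$ a \emph{lift} of $\varphi$. If $B$ preserves each $Y_j$, then $\varphi$ is admissible with $g$ the identity. In particular, for $m=1$ admissibility is no restriction.

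\begin{theorem}\label{main}
Let $f_1,\dots,f_N$ be a self-affine tiling of a convex body $K\subset\R^d$. Then, in suitable affine coordinates, $K$ is a warped product, and the $f_i$ are lifts of admissible maps that form a contracting self-affine tiling of its fibre, the polytope $F$.

Conversely, if admissible maps form a self-affine tiling of the fibre of a warped product, then their lifts form a self-affine tiling of the warped product.
\end{theorem}

So the tiling never subdivides the base, and only the base can be curved. This yields a criterion for polytopes.

\begin{Cor}\label{hull}
A self-affine convex body $K$ is the convex hull of finitely many affine copies of the base $C$, and $\dim C<d$. If the linear part of some $f_w$ has at most one eigenvalue of modulus $1$, counted with multiplicity, then $K$ is a polytope.
\end{Cor}
\begin{proof}
The copies are $\{(x,\Lambda(x)v):x\in C\}$, where $v$ is a vertex of $F$. The map $f_w$ induces an affine symmetry of $C$, so it has at least $\dim C$ eigenvalues of modulus $1$. If $\dim C\le1$, the copies are points or segments.
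\end{proof}

The theorem also shows how much of Valette's conjecture is true.

\begin{Cor}
Let $K$ be a self-affine convex body.
\begin{enumerate}
\item[(a)] If $K$ is centrally symmetric, it is affinely equivalent to $C\times F$ with $F$ a self-affine polytope.
\item[(b)] In general, a projective transformation maps the interior of $K$ onto the product of the interior of a polytope of positive dimension and an open convex set, which may be unbounded.
\end{enumerate}
\end{Cor}
\begin{proof}
(a) The point reflection of $K$ induces a point reflection $x\mapsto x'$ of $C$, and $\Lambda(x')F$ is a translate of $-\Lambda(x)F$. Hence $\ell_j(x')=\ell_j(x)$, so the affine functions $\ell_j$ are constant.

(b) Put the origin of $X$ in the interior of $C$ and apply $(x,z)\mapsto (x,z)/\ell_1(x)$. The $Y_1$-component of the image ranges over the interior of $F_1$, independently of the other components.
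\end{proof}

In low dimensions, one function $\ell$ is enough.

\begin{Cor}\label{low}
Let $K\subset\R^d$, $d\le5$, be a convex body that is not a polytope. Then $K$ is self-affine if and only if it is affinely equivalent to $\{(x,\ell(x)y):x\in C,\ y\in F\}$, where $F$ is a self-affine polytope and $\ell$ is an affine function that is positive on the interior of the convex body $C$.
\end{Cor}
\begin{proof}
Sufficiency is the second part of Theorem \ref{main}. For necessity, apply the first part. If $m=1$, we are done. Otherwise some $F_j$ is a segment, since $\dim C\ge2$ and hence $\dim F\le3$. Use this segment as the fibre, and include the other factors in the base.
\end{proof}

For $d=2$ this is Richter's theorem, and for $d=3$ it gives the cylinders cut off by two planes. For $d=4$ there is one more family, with a planar base and a self-affine polygon as the fibre.

We write $\intx M$ for the interior of a set $M$, $h_M$ for its support function, and $\vol_k$ for $k$-dimensional volume, omitting $k$ when it is clear. If $M\subset X\oplus Y$, then $M_x=\{y:(x,y)\in M\}$ is its fibre over $x$. We put $p_w=|\det f_w|$. These numbers are multiplicative in $w$, and they sum to $1$ over the words of any fixed length.

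We use the following standard facts from \cite{S}. A Minkowski summand of a polytope is a polytope, and the normal fan of a sum is the common refinement of the normal fans of the summands. If two convex bodies $A,A'$ have the same volume $v$, then $\vol((1-s)A+sA')\ge v$ for $0<s<1$, with equality only if they are translates (Brunn--Minkowski).

\section*{Fibring a tiling}

In this section we fix a self-affine tiling of $K$ and find a projection that it respects. We then show that a random nested sequence of tiles shrinks to an affine section of this projection, and that this section is uniformly distributed in every fibre.

The invariant subspace in the first lemma is the one of Voynov and Protasov \cite{VP}. We give a direct proof, by the usual device of an idempotent of least rank, because we also need the action on the quotient.

\begin{Lemma}\label{coord}
There are affine coordinates $\R^d=X\oplus Y$, with $Y\neq\{0\}$, in which the projection $C$ of $K$ to $X$ has $0$ in its interior and
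$$f_w(x,y)=(g_wx,\ B_wy+t_w(x))\qquad\text{for all words }w.$$
Here $g_w$ and $B_w$ are linear, $t_w$ is affine, and $g_w(C)=C$. Moreover, $\sup_w\|B_w\|<\infty$ and $\inf_w\|B_w\|=0$.
\end{Lemma}
\begin{proof}
Let $S$ be the closure of the set of all $f_w$, including the identity. Its elements map $K$ into $K$, so $S$ is a compact semigroup. Let $r$ be the least rank of the linear part of an element of $S$. Since $\det f_1^n\to0$, we have $r<d$. The positive powers of an element of rank $r$ have a compact semigroup as their closure, and so this closure contains an idempotent $e$. Its rank is again $r$.

Put $C=e(K)\subset K$, and place the origin at the centroid of $C$, taken in its affine hull. Then $e$ is a linear projection. Let $X$ be its image and $Y$ its kernel, and fix nonempty words $u_k$ with $f_{u_k}\to e$.

For $a\in S$ let $g_a$ be the restriction of $ea$ to $X$. It maps $C$ into $C$, and it is invertible because $eae$ has rank $r$. If $|\det g_a|<1$, then a limit point $b$ of the sequence $(ae)^n$ would have a singular $g_b$, which is impossible. Comparing volumes gives $g_a(C)=C$. In particular $g_a$ fixes the centroid, so it is linear.

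Next we claim that
\begin{equation}\label{cover}
K=\bigcup_{a\in S}a(C).
\end{equation}
Fix a nonempty word $u$, and consider the words consisting of $n$ blocks of the same length as $u$. Those in which no block equals $u$ give tiles of total volume $(1-p_u)^n\vol K$, which tends to $0$. Hence almost every $z\in K$ lies, for every $k$, in a set $f_{w_k}f_{u_k}(K)$ for some word $w_k$. Passing to a subsequence with $f_{w_k}\to a$, we get $z\in ae(K)=a(C)$. The right side of \eqref{cover} is compact, so the claim follows.

Now let $z\in K\cap Y$, and write $z=a(x)$ with $a\in S$ and $x\in C$. Then $g_ax=e(z)=0$, so $x=0$. For every $b\in S$ it follows that $eb(z)=g_{ba}(0)=0$, that is, $b(z)\in Y$. The subspace $Y$ meets $\intx K$, because $0$ is in the relative interior of $e(K)$. Therefore $b(Y)\subset Y$, and $b(x,y)=(g_bx,B_by+t_b(x))$. The maps $B_b$ are bounded because $S$ is compact, and $B_{u_k}\to B_e=0$.
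\end{proof}

We keep these coordinates. Every tile $f_w(K)$ projects onto $C$, and its fibre over $x$ is a translate of $B_wK_{g_w^{-1}x}$. If $x\in\intx C$, the interior of this fibre lies in the interior of the tile. So the fibres of the tiles of any iterate form a tiling of $K_x$.

Let $\omega=i_1i_2\dots$ be a random infinite word with independent letters, where the letter $i$ has probability $p_i$. Write $\omega|n$ for its first $n$ letters. Limits of nested tiles were studied by Richter \cite{R}, and Voynov and Protasov \cite{V1,VP} work with functional equations attached to the tiling. What we need is the distribution of the limit.

\begin{Lemma}\label{section}
Almost surely, $\bigcap_n f_{\omega|n}(K)$ is the graph of an affine map $\sigma_\omega:C\to Y$. For every $x\in\intx C$, the random point $\sigma_\omega(x)$ is uniformly distributed in $K_x$.
\end{Lemma}
\begin{proof}
Let $M=\sup_w\|B_w\|$. Once a word $u$ has occurred in $\omega|n$, we have $\|B_{\omega|n}\|\le M^2\|B_u\|$. Almost surely every word occurs in $\omega$, so $\|B_{\omega|n}\|\to0$. Then the diameters of all fibres of $f_{\omega|n}(K)$ tend to $0$, and the intersection has exactly one point over each $x\in C$. Being convex, it is the graph of an affine map.

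The function $v(x)=\vol K_x$ is bounded and continuous on $\intx C$. Since $|\det g_i|=1$, we have $|\det B_i|=p_i$, and the tiling of $K_x$ gives
$$v=\sum_i p_i\; v\circ g_i^{-1}.$$
All functions $v\circ g_i^{-1}$ have the same norm as $v$ in $L^2(C)$. By strict convexity of this norm, they all equal $v$. (For $X=\{0\}$ this is trivial.) Hence, for $x\in\intx C$, the fibre of $f_w(K)$ over $x$ has volume $p_wv(x)$.

Let $\psi$ be a continuous function on $K_x$, and let $\psi_w$ be its mean over the fibre of $f_w(K)$. By the last paragraph, the expectation $\mathbb E\,\psi_{\omega|n}$ equals the mean of $\psi$ over $K_x$ for every $n$. Also $\psi_{\omega|n}\to\psi(\sigma_\omega(x))$ almost surely. Dominated convergence completes the proof.
\end{proof}

Put $F=K_0$ and $\varphi_i(y)=B_iy+t_i(0)$. The maps $\varphi_i$ form a contracting self-affine tiling of $F$. It is known that such a body is a polytope (compare \cite{A,V1}), and we include the short argument.

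\begin{Lemma}\label{fan}
For $x,x'\in\intx C$ and $0\le s\le1$,
\begin{equation}\label{linear}
K_{(1-s)x+sx'}=(1-s)K_x+sK_{x'}.
\end{equation}
All fibres over $\intx C$ are polytopes with the same normal fan.
\end{Lemma}
\begin{proof}
The inclusion $\supset$ holds because $K$ is convex. The random point
$$\sigma_\omega((1-s)x+sx')=(1-s)\sigma_\omega(x)+s\sigma_\omega(x')$$
lies in the right side of \eqref{linear}, and it is uniformly distributed in the left side. This gives the other inclusion.

Almost surely the tiles $\varphi_{\omega|n}(F)$ shrink to an interior point of $F$. So some iterate has a tile $T\subset\intx F$. Separating $T$ from each of the other tiles of this iterate, we obtain an intersection $H$ of finitely many closed halfspaces with $T=F\cap H$. Then $T$ is both open and closed in the connected set $H$, so $T=H$. Thus $T$ and $F$ are polytopes.

Let $x\in\intx C$ be nonzero. The segment from $0$ to $x$ can be extended in both directions within $\intx C$. By \eqref{linear}, each of $F$ and $K_x$ is then a summand of a dilate of the other. So $K_x$ is a polytope with the normal fan of $F$.
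\end{proof}

\section*{Interpolating uniform distributions}

Polytopes with a given normal fan can in general be deformed in many ways. We now show that the random section excludes all deformations except rescalings of direct factors. This is the main step of the proof, and it does not involve tilings.

Call a polytope \emph{a product} if it is the Minkowski sum of two polytopes of positive dimension that lie in complementary affine subspaces.

\begin{Prop}\label{rigid}
Let $P$ and $Q$ be $n$-dimensional polytopes in $\R^n$ with the same normal fan, and suppose that $P$ is not a product. Let $U$ and $V$ be random vectors such that $(1-s)U+sV$ is uniformly distributed in $(1-s)P+sQ$ for every $s\in[0,1]$. Then there are constants $\lambda>0$ and $\tau\in\R^n$ with $V=\lambda U+\tau$ almost surely.
\end{Prop}
\begin{proof}
The edges of $P$ and $Q$ correspond to each other. Let $\lambda>0$ be the least ratio of the length of an edge of $Q$ to the length of the corresponding edge of $P$, and let $E$ be an edge of $P$ at which it is attained.

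The function $h_Q-\lambda h_P$ is linear on each cone of the common normal fan. By the choice of $\lambda$, it is convex across each wall. Hence it is the support function of a polytope $R$, and $Q=\lambda P+R$. (This is Shephard's criterion for summands \cite{Sh}.) For $s>0$ the polytope
$$P_s=R+sP$$
has the normal fan of $P$, and its vertices are affine functions of $s$. Its edge corresponding to $E$ has length $s|E|$. Put $Z=V-\lambda U$. We will show that $Z\in R$ almost surely and that $R$ is a point, which proves the proposition.

\medskip\noindent
\emph{Step 1: $Z+sU$ is uniformly distributed in $P_s$ for every $s>0$.}

For $s\ge\lambda$ this is the hypothesis up to scaling, since $Z+sU=V+(s-\lambda)U$ and $P_s=Q+(s-\lambda)P$. So for every polynomial $\psi$ on $\R^n$ and all $s\ge\lambda$,
\begin{equation}\label{moments}
\vol(P_s)\;\mathbb E\,\psi(Z+sU)=\int_{P_s}\psi .
\end{equation}
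Subdivide $P_s$ barycentrically, choosing in each face the average of its vertices. The vertices of the resulting simplices are affine in $s$. No simplex degenerates for $s>0$, so each keeps its orientation. It follows that both sides of \eqref{moments} are polynomials in $s$ on $(0,\infty)$, and therefore they agree for all $s>0$. A bounded random vector has its distribution determined by its moments, so Step 1 is proved. Letting $s\to0$, we also see that $Z\in R$ almost surely.

\medskip
Suppose from now on that $R$ is not a point. Then $n\ge2$.

\medskip\noindent
\emph{Step 2: $\dim R<n$.}

Choose a unit vector $u$ in the relative interior of the normal cone of $E$. The depth of $Z+sU$ below the supporting hyperplane of $P_s$ in direction $u$ is
$$D_s=\bigl(h_R(u)-\langle u,Z\rangle\bigr)+s\bigl(h_P(u)-\langle u,U\rangle\bigr).$$
Both brackets are nonnegative almost surely. So for every $\e>0$, the probability $\mathbb P(D_s\le\e)$ is a nonincreasing function of $s$.

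By Step 1, this probability is the relative volume of the cap of height $\e$ of $P_s$ in direction $u$. Project $P_s$ orthogonally along $E$. The edge corresponding to $E$ goes to a vertex, and the tangent cone at this vertex does not depend on $s$. For small $\e$, the projection of the cap therefore has $(n-1)$-volume $\kappa\e^{n-1}$, where $\kappa>0$ does not depend on $s$. The chords of $P_s$ above this projection have length $s|E|+o(1)$, uniformly as $\e\to0$. Hence
$$\lim_{\e\to0}\e^{1-n}\,\mathbb P(D_s\le\e)=\frac{\kappa\, s|E|}{\vol P_s}.$$
So $s/\vol P_s$ is nonincreasing. Thus $\vol P_s\le s\vol P_1$ for $s\le1$, and $\vol R=0$.

\medskip\noindent
\emph{Step 3: $P$ is a product.}

After translating $Q$ and $V$, we may assume that the affine hull of $R$ is a linear subspace $L$. Its dimension $k$ satisfies $0<k<n$. Let $\rho$ be the orthogonal projection onto $L^\perp$, and put $P(y)=P\cap\rho^{-1}(y)$ for $y$ in the relative interior of $\rho(P)$. Then
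$$\rho(Z+sU)=s\rho(U),\qquad P_s\cap\rho^{-1}(sy)=R+sP(y).$$
We can compute the density of $\rho(U)$ from the uniform distribution of $U$, and also from that of $Z+sU$. Both expressions are continuous in $y$, so
$$\frac{\vol_kP(y)}{\vol P}=\frac{s^{n-k}\vol_k(R+sP(y))}{\vol P_s}.$$
For any two points $y,y'$ this gives
$$\frac{\vol_kP(y)}{\vol_kP(y')}=\frac{\vol_k(R+sP(y))}{\vol_k(R+sP(y'))}.$$
As $s\to0$, the right side tends to $1$, because $\vol_kR>0$. So all sections $P(y)$ have the same volume.

By convexity, $P((1-\theta)y+\theta y')\supset(1-\theta)P(y)+\theta P(y')$ for $0<\theta<1$. The Brunn--Minkowski theorem now shows that this inclusion is an equality and that the sections are translates of each other. Their centroids $c(y)$ thus depend affinely on $y$. Taking closures, $P$ is the sum of the polytope $P(y)-c(y)\subset L$ and the polytope $c(\rho(P))$, which lies in a complementary affine subspace. This contradicts the hypothesis on $P$, so $R$ is a point.
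\end{proof}

\section*{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the coordinates of Lemma \ref{coord}. Write $Y=Y_1\oplus\dots\oplus Y_m$ and $F=F_1\times\dots\times F_m$, where no $F_j$ is a product. By Lemma \ref{fan}, each fibre $K_x$ with $x\in\intx C$ has the same facet normals as $F$. So $K_x=K_x^1\times\dots\times K_x^m$, where $K_x^j$ has the normal fan of $F_j$.

Let $\sigma^j_\omega$ be the $Y_j$-component of $\sigma_\omega$. By Lemmas \ref{section} and \ref{fan}, the point
$$(1-s)\sigma^j_\omega(0)+s\sigma^j_\omega(x)=\sigma^j_\omega(sx)$$
is uniformly distributed in $K^j_{sx}=(1-s)F_j+sK_x^j$ for $0\le s\le1$. Proposition \ref{rigid} therefore gives $\ell_j(x)>0$ and $\tau_j(x)\in Y_j$ with
\begin{equation}\label{scalar}
\sigma^j_\omega(x)=\ell_j(x)\,\sigma^j_\omega(0)+\tau_j(x)\qquad\text{almost surely.}
\end{equation}
These constants are unique, since $\sigma^j_\omega(0)$ is not almost surely constant. As the left side is affine in $x$, so are $\ell_j$ and $\tau_j$. Moreover $\ell_j(0)=1$ and $\tau_j(0)=0$. Testing on an affine basis, we see that almost surely \eqref{scalar} holds for all $x\in C$ at once.

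Put $\tau=(\tau_1,\dots,\tau_m)$ and change coordinates by the shear $(x,y)\mapsto(x,y-\tau(x))$. This preserves the form of the $f_i$ in Lemma \ref{coord}, and it leaves $F$, $g_i$ and $\varphi_i$ unchanged. Then merge factors that have the same function $\ell_j$, so that the $\ell_j$ become pairwise distinct. Now almost surely
$$\sigma_\omega(x)=\Lambda(x)\sigma_\omega(0)\qquad\text{for all }x\in C.$$
By Lemma \ref{section}, $K_x=\Lambda(x)F$ for $x\in\intx C$. Taking closures, $K$ is the warped product with base $C$ and fibre $F$.

It remains to identify the maps. By the definition of $\sigma_\omega$, the map $f_i$ sends the graph of $\sigma_\omega$ onto the graph of $\sigma_{i\omega}$. In particular $\sigma_{i\omega}(0)=\varphi_i(\sigma_\omega(0))$. Since $p_i>0$, a property that holds for almost every $\omega$ also holds for $i\omega$, for almost every $\omega$. Therefore
$$f_i(x,\Lambda(x)y)=(g_ix,\,\Lambda(g_ix)\varphi_i(y))$$
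for all $x\in C$ and almost all $y\in F$. Both sides are polynomial, so this holds for all $x$ and $y$. Comparing the constant and the linear terms in $y$ gives
$$t_i(x)=\Lambda(g_ix)t_i(0),\qquad B_i\Lambda(x)=\Lambda(g_ix)B_i.$$
If a vector of $B_iY_j$ has a nonzero component in $Y_k$, the second identity shows that $\ell_k\circ g_i=\ell_j$. The functions $\ell_1,\dots,\ell_m$ are distinct, so $k=\pi(j)$ is determined by $j$, and $\pi$ is injective. As $B_i$ is invertible, $B_iY_j=Y_{\pi(j)}$. Thus $\varphi_i$ is admissible, and by the first identity $f_i$ is a lift of it. We have already seen that the $\varphi_i$ form a contracting self-affine tiling of $F$.

For the converse, let $f_i$ be lifts of admissible maps $\varphi_i$ that tile the fibre $F$ of a warped product $W$. By \eqref{lift}, the body $f_i(W)$ projects onto $C$, and its fibre over $x$ is $\Lambda(x)\varphi_i(F)$. These fibres cover $W_x=\Lambda(x)F$. For $x\in\intx C$ their interiors are disjoint, because $\Lambda(x)$ is invertible. So the bodies $f_i(W)$ tile $W$.
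\end{proof}

\subsection*{Sharpness of the description}

By the converse part of Theorem \ref{main}, every base $C$ and every choice of functions $\ell_j$ occurs. One may take a cube as $F$ and cut it into smaller cubes. Nontrivial permutations occur as well. Let $C$ be the unit disc, $F=[0,1]^2$, $\ell_1(x)=2+x_1$ and $\ell_2(x)=2-x_1$. Cut $F$ into four squares, and map $F$ onto one of them by a similarity that exchanges the coordinate directions. This map is admissible with $g(x)=-x$.

One could hope that the fibre is severely restricted, as it is in the plane, where a self-affine polygon has at most five vertices \cite{HR}. In higher dimensions its faces are not restricted at all. The following construction is that of a Dirichlet domain for a cyclic group.

\begin{Prop}
Every polytope $Q$ is a face of a polytope that has a contracting self-affine tiling.
\end{Prop}
\begin{proof}
We may assume that $k=\dim Q\ge1$ and, after a similarity, that $Q$ lies in the standard simplex $\Delta\subset\R^{k+1}$. Affine functions on $\Delta$ are restrictions of linear ones. So there are distinct nonzero vectors $a_1,\dots,a_{t-1}$ with
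$$Q=\{x\in\Delta:\ \langle a_i,x\rangle\le0\text{ for }i=1,\dots,t-1\}.$$
Put $a_0=0$ and read indices modulo $t$. Let $\Sigma$ be the standard simplex in $(\R^{k+1})^t$, whose points we write as $x=(x_0,\dots,x_{t-1})$. Define
$$\mu_i(x)=\sum_j\langle a_{i+j},x_j\rangle,\qquad P_i=\{x\in\Sigma:\ \mu_i(x)\ge\mu_l(x)\text{ for all }l\}.$$
The linear functions $\mu_i$ are distinct, and the cyclic shift of the blocks $x_j$ permutes them cyclically. Hence the $P_i$ are congruent and tile $\Sigma$. On the face $x_1=\dots=x_{t-1}=0$ of $\Sigma$ we have $\mu_i(x)=\langle a_i,x_0\rangle$. So $P_0$ meets this face in $Q$, and $Q$ is a face of $P_0$.

Finally, triangulate $P_0$ into small simplices. Each is an affine image of $\Sigma$, and so it is tiled by $t$ affine copies of $P_0$. This gives self-affine tilings of $P_0$ with arbitrarily small tiles. If they are small enough, the maps are contractions.
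\end{proof}

In the theorems of Laczkovich and Adiprasito, only a few tiles have to be copies of $K$. In Theorem \ref{main}, not even one exceptional tile can be allowed. For $d\ge2$ consider
$$K=\{(x,y)\in\R^{d-1}\times\R:\ |x|^2\le y\le1\}.$$
If $0<\lambda<1-|a|$, the affine map
$$(x,y)\mapsto(a+\lambda x,\ |a|^2+2\lambda\langle a,x\rangle+\lambda^2y)$$
sends $K$ onto a cap cut off from $K$ by a hyperplane. This cap lies over the ball with centre $a$ and radius $\lambda$. Any finite family of such balls that are disjoint gives disjoint caps, and the closure of the rest of $K$ is a single convex body. But the extreme points of $K$ do not lie in finitely many hyperplanes, so the conclusion of Corollary \ref{hull} fails. Boundedness is needed too: the same formula with $d=2$, $\lambda=\frac12$ and $a\in\{0,\frac12\}$ tiles the set $\{0\le x\le1,\ y\ge x^2\}$ by two affine copies of itself.

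What Theorem \ref{main} leaves open concerns polytopes only. It does not decide which polytopes have contracting self-affine tilings, and this is not known even for pentagons \cite{HR}. We also do not know whether, besides $F$, one of the factors $F_j$ must be self-affine when the maps permute these factors. A positive answer would extend Corollary \ref{low} to all dimensions.

\end{document}
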